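\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[An Euler theorem for space-filling curves]
{Space-filling curves of regular sets: an Euler theorem by trail-to-edge substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal parametrization of an $s$-dimensional set is a $1/s$-H\"older curve which fills the set, preserves measure and is almost one-to-one. Dai, Rao and Zhang constructed such curves for self-similar sets having a skeleton and satisfying the open set condition.

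We determine which Ahlfors regular compact metric spaces have an optimal parametrization. Two conditions are necessary and sufficient: a lower bound for the measure of small connected pieces, and Euler's parity condition for finite cuts outside a null set. As a consequence, a connected self-similar or self-conformal set, with arbitrary overlaps, has an optimal parametrization exactly when its Hausdorff measure is positive. We also prove a version for doubling measures, and show by an example in $\R^3$ that the criterion fails without upper regularity.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The curves of Peano and Hilbert fill the square with the best H\"older exponent, carry length to area, and visit almost every point once. We ask which sets can be filled in this way. Write $\cL$ for Lebesgue measure on $[0,1]$ and $\cH^s$ for Hausdorff measure, $s>0$.

\begin{defi}[\cite{RZ1,DRZ}]
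Let $K$ be a compact metric space with $0<\cH^s(K)<\infty$. A surjection $\psi:[0,1]\to K$ is an \emph{optimal parametrization} if

$(i)$ it restricts to a bijection between two sets of full measure;

$(ii)$ $\cH^s(\psi(F))=\cH^s(K)\cL(F)$ and $\cH^s(B)=\cH^s(K)\cL(\psi^{-1}(B))$ for all Borel sets $F\subset[0,1]$ and $B\subset K$;

$(iii)$ it is $1/s$-H\"older continuous.

\noindent We say that $\psi$ runs from $\psi(0)$ to $\psi(1)$.
\end{defi}

\subsection{Earlier work}
The three requirements were first studied separately. Schoenfeld \cite{Sch} constructed continuous measure-preserving maps onto Peano continua. Remes \cite{Remes} proved that a connected self-similar set with the open set condition (OSC) is a $1/s$-H\"older curve, and Badger and Vellis \cite{BV} carried this over to metric spaces. Topological forms of almost injectivity go back to Harrold \cite{Harrold}; their relation to Euler tours is developed by Gartside and Pitz \cite{GP}.

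Rao and Zhang \cite{RZ1} asked whether every connected self-similar set has an optimal parametrization. The closest result to ours is the main theorem of Dai, Rao and Zhang \cite{DRZ}. It gives a positive answer under two hypotheses, the OSC and the existence of a finite \emph{skeleton}. Connected sets of finite type have skeletons, but some reptiles do not \cite{RZ3}.

We remove both hypotheses, and self-similarity as well, and obtain a necessary and sufficient condition.

\subsection{Mass and parity}
The first condition is metric.

\medskip
\noindent\textbf{(M)} $K$ is connected, and there is $c>0$ such that for $0<r\le\diam K$, every point of $K$ lies in a continuum $C\subset K$ with $\diam C\le r$ and $\cH^s(C)\ge cr^s$.
\medskip

The second concerns two points $a,b\in K$, possibly equal. An open set $U$ is \emph{regular} if $U=\inter\overline U$.

\medskip
\noindent\textbf{(P)} There is a null set $Z$ such that
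$$\#\partial U\equiv \mathbf 1_U(a)+\mathbf 1_U(b)\pmod 2$$
for every regular open $U\subset K$ whose boundary is finite and disjoint from $Z$.
\medskip

For a finite graph, with $Z$ its vertex set, (P) is Euler's condition for a trail from $a$ to $b$ through all edges. It is a measure-theoretic analogue of the even-cut condition in \cite{GP}. Three Koch curves joined at a common end satisfy (M), but fail (P) for all $a,b$.

\begin{theorem}\label{thm:main}
Let $K$ be a compact metric space with $\cH^s(K)>0$ and
\begin{equation}\label{eq:upper}
\cH^s(B(x,r))\le Cr^s\qquad(x\in K,\ r>0)
\end{equation}
for some $C$. Then $K$ has an optimal parametrization from $a$ to $b$ if and only if {\rm (M)} and {\rm (P)} hold.
\end{theorem}

Hypothesis \eqref{eq:upper} holds for every Ahlfors $s$-regular space. It is automatic if $K\subset\R^n$ and $s=n$, so the theorem decides the question for all compact sets of positive Lebesgue measure. It cannot be dropped (Example \ref{ex}).

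Under (M), condition (P) holds for all $a,b$ if the local cut points form a null set, since we may take this set as $Z$. For instance, every compact Ahlfors $s$-regular geodesic space with $s>1$ has an optimal parametrization, because its local cut points lie on countably many geodesics.

\subsection{Self-similar sets}
The definition of an optimal parametrization presupposes positive measure. Thus the next theorem answers the question of Rao and Zhang completely. No separation condition is assumed. Self-conformal sets are understood as in \cite{AKT}.

\begin{theorem}\label{thm:ss}
Let $K\subset\R^n$ be a connected self-similar or self-conformal set with more than one point, and let $s=\dim_HK$. If $\cH^s(K)>0$, then $K$ has an optimal parametrization. Unless $K$ is an arc, its two end points can be prescribed arbitrarily.
\end{theorem}

In particular this applies under the weak separation condition, which implies $\cH^s(K)>0$ (see \cite[Section 3]{AKT}).

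\subsection{Doubling measures and the method}
Both theorems follow from a result in which no exponent appears. A metric space has \emph{bounded turning} if, for some $L$, any two points $x,y$ lie in a continuum of diameter at most $Ld(x,y)$. A measure is \emph{doubling} if $\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))$ for all $x,r$.

\begin{theorem}\label{thm:doubling}
Let $(X,d)$ be a compact metric space of bounded turning with more than one point, let $\mu$ be a doubling Borel probability measure on $X$, and let $a,b\in X$. The following are equivalent.

$(i)$ Condition {\rm (P)} holds in $X$ with a $\mu$-null set $Z$.

$(ii)$ There is a continuous surjection $\psi:[0,1]\to X$ from $a$ to $b$ under which $\mu$-almost every point has exactly one preimage.

$(iii)$ There is such a $\psi$ which also satisfies $\psi_*\cL=\mu$ and
\begin{equation}\label{eq:local}
\mu\big(B(\psi(\tau),\,d(\psi(\tau),\psi(\tau')))\big)\le C|\tau-\tau'|\qquad(\tau,\tau'\in[0,1]),
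\end{equation}
where $C$ depends only on $L$ and $C_\mu$.
\end{theorem}

In \cite{DRZ} a coarse Euler tour is refined by replacing edges with trails. We go in the opposite direction: we start from a very fine graph and repeatedly replace trails with single edges. At each scale we arrange that

\smallskip
(1) only boundedly many edges meet a ball;

(2) every long trail carries its share of the measure;

(3) near every small ball that can be bypassed, some ball belongs to one edge only.
\smallskip

\noindent Property (2) yields \eqref{eq:local}, and (3) yields injectivity almost everywhere outside the local cut points. The latter are handled by (P). The use of Euler tours comes from \cite{DRZ}. Our exchange of subtrails in (2) and our private balls in (3) are counterparts of the operations and the pure cells of that paper. Unlike \cite{DRZ}, we obtain the curve by compactness, and we do not produce a finite substitution rule.

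Section \ref{sec:net} introduces the graphs. Properties (1), (2) and (3) are obtained in Sections \ref{sec:sparse}, \ref{sec:mass} and \ref{sec:private}, while Section \ref{sec:links} describes the points at which (3) gives no information. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:final}.

\section{\textbf{Networks and trail-to-edge substitutions}}\label{sec:net}

Until the end of Section \ref{sec:proof}, $X,\mu,a,b$ are as in Theorem \ref{thm:doubling}. We replace $d(x,y)$ by the least diameter of a continuum containing $x$ and $y$. This is a bi-Lipschitz change which preserves the diameters of continua. After rescaling, we may therefore assume that $\diam X=1$ and that
\begin{equation}\label{eq:bt}
\text{any two points $x,y$ lie in a continuum of diameter $d(x,y)$.}
\end{equation}
Balls are open, and by \eqref{eq:bt} they are connected.

A \emph{constant} is a positive number depending only on $C_\mu$, and \emph{boundedly many} means at most a constant number. We use the following standard facts (see \cite{Hei}). The measure $\mu$ has full support, has no atoms, and satisfies the Lebesgue density theorem. An $r$-separated set has boundedly many points in a ball of radius $Cr$, for each constant $C$. Hence it can be coloured with boundedly many colours so that points of one colour are more than $Cr$ apart.

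\subsection{Graphs}
Graphs are finite and undirected, and may have loops and multiple edges. A \emph{trail} is a walk with at least one edge and no repeated edge. A vertex is \emph{odd} if its degree is odd. By Euler's theorem, the edges of a connected graph with $2k$ odd vertices can be partitioned into at most $\max(k,1)$ trails. We write $G-H$ for the subgraph formed by the edges of $G$ not in $H$.

Suppose a set $A$ has an even number of vertices in each component of a forest. Pair them up within components and add the connecting paths modulo $2$. This gives a subgraph whose set of odd vertices is $A$, the \emph{join} of $A$.

Our vertices are placed at points of $X$, and distances between vertices refer to these points. Distinct vertices may have the same place.

\begin{lemma}\label{lem:cluster}
Let $Y$ be a set of vertices of a graph, with boundedly many members in each ball of radius $t$. Suppose that every vertex is joined to some $y\in Y$ by a path whose vertices are within distance $t$ of $y$. Then the vertices can be partitioned into sets, each of which induces a connected subgraph, contains exactly one member of $Y$, and has diameter at most $Ct$, where $C$ is a constant.
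\end{lemma}

\begin{proof}
Let $A_y$ be the set of vertices joined to $y$ in this way. Colour $Y$ with boundedly many colours so that the sets $A_y$ of one colour are disjoint. Start with the forest consisting of the isolated roots $y\in Y$, and treat the colours in turn. For each $y$ of the current colour, attach the still uncovered vertices of $A_y$ to the forest one at a time, by edges inside $A_y$. Each colour increases the largest distance from a vertex to its root by at most $2t$. The final trees give the partition.
\end{proof}

\subsection{Networks}
\begin{defi}
A \emph{network} is a graph without isolated vertices which has exactly two odd vertices, placed at $a$ and $b$. Each edge $e$ has a compact \emph{trace} $[e]\subset X$ containing the places of its ends, and a measure $\mu_e$ carried by $[e]$, with $\sum_e\mu_e=\mu$.

The trace of a subgraph is the union of the traces of its edges. Its \emph{diameter} is that of its trace, and its \emph{mass} is the sum of the numbers $\mu_e(X)$ over its edges.

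An \emph{$r$-network} is a network in which any two edges whose traces meet, equal or not, lie in a connected subgraph of diameter at most $r$.
\end{defi}

The traces cover $X$, since $\mu$ has full support. For an $r$-network $G$ and a non-empty connected set $S\subset X$, the \emph{shadow} $G(S)$ is the union of all connected subgraphs of diameter at most $r$ whose traces meet $S$. It increases with $S$. It contains every edge whose trace meets $S$, hence every vertex placed in $S$, and its trace is within distance $r$ of $S$.

\begin{lemma}
Shadows are connected. In particular, $G=G(X)$ is connected.
\end{lemma}

\begin{proof}
The sets $[e]\cap S$ form a finite relatively closed cover of $S$. So any two non-empty ones are joined by a chain in which consecutive sets meet. Consecutive edges of such a chain lie in a connected subgraph of $G(S)$. Each of the subgraphs forming $G(S)$ contains an edge whose trace meets $S$.
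\end{proof}

\subsection{Coarsening}
Partition the edges of a network into trails. Replace each trail by one edge between its two ends, taking the union of the traces and the sum of the measures. This \emph{trail-to-edge substitution} preserves the set of odd vertices. The result is therefore a network, called a \emph{coarsening} of the original one. We identify its edges with the corresponding trails. A coarsening of a coarsening is again a coarsening.

\section{\textbf{Sparseness}}\label{sec:sparse}

\begin{pro}\label{pro:sparse}
There are constants $N$ and $\rho_0<1$ such that, for every $R>0$, every $\rho_0R$-network has a coarsening which is an $R$-network, and in which each ball of radius $R$ meets the traces of at most $N$ edges.
\end{pro}

We call such an $R$-network \emph{sparse}.

\begin{proof}
Let $G$ be a $\delta$-network. We shall obtain the conclusion with $R$ a constant multiple of $\delta$.

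Let $Y$ be a maximal $\delta$-separated set of vertices. The shadows $G(B(y,\delta))$ show that Lemma \ref{lem:cluster} applies with $t=2\delta$. It partitions the vertices into connected \emph{cells} of diameter at most $t_0=C\delta$, with $C\ge1$, each containing a member of $Y$.

Let $D$ be a constant such that, for every $u>0$, any $u$-separated set has a $D$-colouring in which points of one colour are more than $10u$ apart. Put $t_j=5^jt_0$ and $u=3t_D$. Colour a maximal $u$-separated subset of $X$ in this way, and let $U_j$ be the union of the balls of radius $u$ about the points of colour $j$. Then $U_1,\dots,U_D$ cover $X$.

\emph{Step 1: removing the colours.}
We construct subgraphs $G=H_0\supset H_1\supset\dots\supset H_D$ without isolated vertices. The graph $H_j$ will have no vertex in $U_j$. Its vertices will be partitioned into cells which are connected in $H_j$, have diameter at most $t_j$, and each contain a member of $Y$.

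Given $H_{j-1}$, put $t=t_{j-1}$. Call a cell \emph{red} if it has a vertex within distance $2t$ of $U_j$, and \emph{blue} otherwise. For a red cell $Q$, let $A_Q$ be the set of its vertices which send an odd number of edges of $H_{j-1}$ to blue cells. If $\#A_Q$ is odd, delete one vertex from $A_Q$ and call it \emph{exceptional}. Let $J_Q$ be the join of $A_Q$ in a spanning tree of $Q$. Let $H_j$ consist of all the $J_Q$ and all edges of $H_{j-1}$ having an end in a blue cell.

A cell meeting $U_j$ is red and has no blue neighbour, so it contributes no vertex to $H_j$. Vertices of blue cells keep their degrees. Vertices of red cells are even in $H_j$ unless they are exceptional. Every component of $J_Q$ contains a vertex of $A_Q$, and so is adjacent to a blue cell. Every other vertex of $H_j$ in $Q$ is also adjacent to a blue cell. Add each of these components and vertices to one adjacent blue cell. The enlarged cells have diameter at most $t+2(t+\delta)\le t_j$, as required.

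\emph{Step 2: grouping the pieces.}
The graph $H_D$ is empty. So the components of the graphs $H_{j-1}-H_j$, which we call \emph{pieces}, partition the edges of $G$. A vertex lies in at most $D$ pieces. The vertices of a piece removed at step $j$ are within $3t_{j-1}\le u$ of $U_j$, hence all within $2u$ of one point of colour $j$. Thus pieces have diameter at most $6u$.

Let $O$ consist of $Y$, the two odd vertices of $G$, and all exceptional vertices. It contains the odd vertices of every piece. Each step creates at most one exceptional vertex per cell, so $O$ has boundedly many members in each ball of radius $u$. \emph{Mark} the pieces containing a vertex of $O$.

Form an auxiliary graph on the pieces, in which two pieces are adjacent if they share a vertex. Place each piece at one of its own vertices. Every vertex of $G$ is joined to $Y$ inside its initial cell. Hence every piece is joined to a marked piece by an auxiliary path within distance $13u$ of the latter.

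By Lemma \ref{lem:cluster}, the pieces can be grouped into connected subgraphs of diameter at most $C_1u$, each containing exactly one marked piece; here $C_1\ge1$ is a constant. The odd vertices of a group belong to $O$, so the group splits into boundedly many trails. We have now partitioned $G$ into trails of diameter at most $C_1u$, boundedly many of which meet any ball of radius $R:=3C_1u$.

\emph{Step 3: cutting.}
For each pair of these trails with a common vertex, choose one such vertex and cut both trails there. Each trail is cut boundedly many times. So the resulting coarsening $G'$ has boundedly many traces meeting any ball of radius $R$.

Suppose that the traces of two edges of $G'$ meet. These edges contain edges of $G$ which lie in a connected subgraph of diameter at most $\delta$. The trails of Step 2 sharing an edge with this subgraph form, after the cutting, a connected subgraph of $G'$. It contains the two given edges and has diameter at most $\delta+2C_1u\le R$.
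\end{proof}

\section{\textbf{Sharing the mass}}\label{sec:mass}

Proposition \ref{pro:sparse} may produce long edges of very small mass. We correct this by exchanging subtrails.

\begin{lemma}\label{lem:exchange}
For all $n,\ell\ge1$ there is $M=M(n,\ell)$ with the following property. Let $\alpha$ be one of at most $n$ edge-disjoint trails. Let $Q_1,\dots,Q_M$ be vertex-disjoint trails in their union, each of length at most $\ell$ and starting at a vertex of $\alpha$. Then the given trails can be replaced by edge-disjoint trails with the same respective ends and the same union, so that the new $\alpha$ contains the last edge of some $Q_i$.
\end{lemma}

\begin{proof}
Put $M(n,0)=1$ and $M(n,\ell)=n(M(n,\ell-1)+2)$. One of the given trails, say $\beta$, contains the first edges of $k=M(n,\ell-1)+2$ of the $Q_i$. Renumber so that these are the first edges $e_1,\dots,e_k$ of $Q_1,\dots,Q_k$, in their order along $\beta$.

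Suppose $\beta\ne\alpha$. The starting vertices $v$ of $Q_1$ and $w$ of $Q_k$ are distinct and lie on $\alpha$. The trail $\beta$ has a subtrail between $v$ and $w$ containing $e_2,\dots,e_{k-1}$. Exchange it with a subtrail of $\alpha$ between $v$ and $w$, reversing directions if necessary.

In either case $\alpha$ now contains $e_2,\dots,e_{k-1}$. If one of $Q_2,\dots,Q_{k-1}$ has length one, we are done. Otherwise delete their first edges and use induction on $\ell$.
\end{proof}

\begin{lemma}\label{lem:long}
In a sparse $R$-network, suppose that the trace of a trail contains $x$ but is not contained in $B(x,R)$. Then the trail has an edge of diameter at least $R/N$ whose trace meets $B(x,R)$.
\end{lemma}

\begin{proof}
Start at an edge whose trace contains $x$, and follow the trail, in a suitable direction, up to the first edge whose trace leaves the ball. All these traces meet the ball, so there are at most $N$ of them. Their diameters add up to at least $R$.
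\end{proof}

\begin{pro}\label{pro:mass}
There are constants $\rho_1,c_1$ such that, for every $R>0$, every $\rho_1R$-network has a coarsening which is an $R$-network with the following property. Every trail of diameter at least $2R$ has mass at least $c_1\mu(B(x,R))$ for some $x$ in its trace.
\end{pro}

\begin{proof}
We use three scales $r<\delta<R$. First $\delta/R$, and then $r/\delta$, is chosen to be a small constant, and we put $\rho_1=\rho_0r/R$. Proposition \ref{pro:sparse} gives successive coarsenings $G_0,G_1,G_2$, which are sparse networks at the scales $r$, $\delta$ and $R/4$.

Call an edge $\alpha$ of $G_2$ \emph{long} if its diameter is at least $R/(4N)$. We choose points $p_\alpha\in[\alpha]$ for the long edges, one after another, more than $10\delta$ apart. This is possible for the following reason. The set $[\alpha]$ is the union of a chain of sets of diameter at most $\delta$. So it contains any prescribed number of points more than $20\delta$ apart, once $\delta/R$ is small. An earlier point excludes at most one of these. By sparseness of $G_2$, the number of earlier points within distance $R$ of $[\alpha]$ is bounded independently of $\delta$.

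Fix a long edge $\alpha$. By Lemma \ref{lem:long}, it contains an edge $e_\alpha$ of $G_1$ of diameter at least $\delta/N$ with trace in $B(p_\alpha,2\delta)$. Let $\mathcal F_\alpha$ be the family of edges of $G_1$ whose traces meet $B(p_\alpha,3\delta)$. These traces lie in $B(p_\alpha,4\delta)$, so the families $\mathcal F_\alpha$ are disjoint. By sparseness, there are constants $n,\ell$, independent of $r$ and $\delta$, such that $\#\mathcal F_\alpha\le n$ and every shadow $G_0(B(v,r))$ has at most $\ell$ edges.

Let $M=M(n,\ell)$. If $r/\delta$ is small, then $e_\alpha$, as a trail of $G_0$, has vertices $v_1,\dots,v_M$ more than $10r$ apart. The shadows $G_0(B(v_i,r))$ are vertex-disjoint and lie in the union of $\mathcal F_\alpha$. The $i$-th shadow contains an edge $g_i$ of mass at least $\mu(B(v_i,r))/N$, and a trail from $v_i$ whose last edge is $g_i$. By doubling, this mass is at least $c_1\mu(B(x,R))$ for $x\in[g_i]$. Use Lemma \ref{lem:exchange} to rearrange $\mathcal F_\alpha$ so that $e_\alpha$ contains some $g_i$.

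Do this for all long edges. The abstract graphs $G_1$ and $G_2$ do not change; only the trails of $G_0$ which their edges represent do. Let $G_2'$ be the new version of $G_2$. The new trace of each edge is within distance $8\delta$ of the old one.

If two new traces meet at $z$, then both edges belong to $G_2(B(z,9\delta))$. This connected subgraph has new diameter at most $R/2+34\delta\le R$. So $G_2'$ is an $R$-network. A trail of new diameter at least $2R$ has old diameter at least $R$. By Lemma \ref{lem:long} it contains a long edge, and hence one of the edges $g_i$.
\end{proof}

\section{\textbf{Avoidable points and links}}\label{sec:links}

This section concerns the geometry of $X$ only. A constant $\Lambda\ge10$ will be fixed in Lemma \ref{lem:arc}.

\begin{defi}
A point $y$ is \emph{$t$-avoidable} if the annulus $\{z:t\le d(z,y)\le2t\}$ is contained in a connected subset of $B(y,\Lambda t)\setminus B(y,t/\Lambda)$. For $k\ge1$, let $E_k$ be the union of the balls $B(y,\Lambda2^{-k})$ over all $2^{-k}$-avoidable $y$. Put $E=\limsup_kE_k$.
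\end{defi}

\begin{defi}
A point $p$ is \emph{two-sided} if $B(p,\rho)\setminus\{p\}$ has exactly two components for all small $\rho$. Given a null set $Z$, a \emph{link} is an open set with at most two boundary points, each two-sided and outside $Z$.
\end{defi}

Since balls are connected, every component of $B(p,\rho)\setminus\{p\}$ is open and has $p$ in its closure. Our aim is the following dichotomy.

\begin{pro}\label{pro:links}
For any null set $Z$, almost every point of $X\setminus E$ lies in links of arbitrarily small diameter.
\end{pro}

\subsection{Covering by quasi-arcs}
An arc is a \emph{$\lambda$-quasi-arc} if the subarc between any two of its points $u,v$ has diameter at most $\lambda d(u,v)$. We use a theorem of Tukia \cite{Tukia}, in the form given by Mackay \cite{Mackay}: \emph{in a complete doubling metric space of bounded turning, any two points are joined by a $\lambda$-quasi-arc, where $\lambda\ge1$ depends only on the doubling and turning constants.} We fix this constant $\lambda$ and speak simply of quasi-arcs. We require $\Lambda\ge10\lambda$.

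\begin{lemma}\label{lem:pick}
Let $\gamma$ be a quasi-arc and $h=d(\cdot,\gamma)$. Suppose that $h\le\rho/64$ on $B(p,\rho)$, where $\rho\le2^{-k_0}$ and $k_0\ge1$. Then $B(p,\rho/2)\setminus\gamma\subset\bigcup_{k\ge k_0}E_k$.
\end{lemma}

\begin{proof}
We use the familiar point-picking argument. Let $y_0\in B(p,\rho/2)\setminus\gamma$. As long as possible, choose $y_{i+1}\in B(y_i,16h(y_i))$ with $h(y_{i+1})>2h(y_i)$. Inductively $d(y_0,y_{i+1})<32h(y_i)\le\rho/2$, so all the points lie in $B(p,\rho)$. The process stops at a point $y$ such that $d(y_0,y)\le16h(y)$ and $h\le2h(y)$ on $B(y,16h(y))$.

Take $t=2^{-k}$ with $4h(y)\le t<8h(y)$; then $k\ge k_0$. Every $z$ with $t\le d(z,y)\le2t$ is joined to a point $z'\in\gamma$ by a continuum of diameter at most $t/2$. The subarcs of $\gamma$ between these points $z'$ have diameter at most $5\lambda t$. The union of all these continua and subarcs is connected and lies in $B(y,10\lambda t)\setminus B(y,t/8)$. Hence $y$ is $t$-avoidable. Since $d(y_0,y)\le4t$, we get $y_0\in E_k$.
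\end{proof}

\begin{lemma}\label{lem:arc}
For a suitable constant $\Lambda$, the set $X\setminus E$ is covered by a null set and countably many quasi-arcs.
\end{lemma}

\begin{proof}
Let $n_0$ be a constant bounding the size of a $(t/2)$-separated set in a ball of radius $3t$, and put $\Lambda=\max(10\lambda,256^{n_0})$. By exhaustion, it suffices to show that every Borel set $A\subset X\setminus\bigcup_{k\ge k_0}E_k$ of positive measure meets some quasi-arc in positive measure. Suppose that $A$ does not.

Let $x\in A$ be a density point. Take $t=2^{-k}$, $k\ge k_0$, so small that $A$ has positive measure in every ball of radius $256^{-n_0}t/4$ centred in $B(x,t)$. Let $z_1,\dots,z_n$ be a maximal $(t/2)$-separated subset of $B(x,3t)\setminus\{x\}$, and let $\gamma_i$ be a quasi-arc from $x$ to $z_i$.

Put $r_i=256^{-i}t/2$ and $p_0=x$. For $i=1,\dots,n$ there is a point
$$p_i\in B(p_{i-1},r_{i-1})\quad\text{with}\quad d(p_i,\gamma_i)>r_{i-1}/64=4r_i .$$
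Otherwise Lemma \ref{lem:pick} would place the set $A\cap B(p_{i-1},r_{i-1}/2)$, which has positive measure, on $\gamma_i$. The point $y=p_n$ satisfies $d(y,p_i)<2r_i$ for all $i$. Therefore $d(y,x)<t$ and $d(y,\gamma_i)>2r_i\ge t/\Lambda$.

Every $z$ with $t\le d(z,y)\le2t$ is joined to some $z_i$ by a continuum of diameter less than $t/2$. These continua and the arcs $\gamma_i$ form a connected subset of $B(y,\Lambda t)\setminus B(y,t/\Lambda)$. So $y$ is $t$-avoidable and $x\in E_k$, a contradiction.
\end{proof}

\subsection{Density points of a quasi-arc}
Let $\gamma$ be a quasi-arc and $h=d(\cdot,\gamma)$. We record two facts. The ball $B(y,h(y))$ misses $\gamma$, so by doubling,
\begin{equation}\label{eq:flat}
h(y)=o(d(y,p))\quad\text{as }y\to p,\qquad\text{if $p$ is a density point of $\gamma$.}
\end{equation}
Next, a point $w\in\gamma$ cuts $\gamma$ into closed subarcs $\gamma_w^-$ and $\gamma_w^+$, and
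\begin{equation}\label{eq:equi}
d(y,\gamma_w^-)=d(y,\gamma_w^+)\quad\Longrightarrow\quad d(y,w)\le3\lambda h(y).
\end{equation}
Indeed, nearest points to $y$ on the two subarcs are at most $2h(y)$ apart, and $w$ lies between them.

\begin{proof}[Proof of Proposition \ref{pro:links}]
By Lemma \ref{lem:arc}, it suffices to treat almost every point of a quasi-arc $\gamma$. Let $S_m$ be the set of points $p\in\gamma\setminus Z$, other than the ends of $\gamma$, such that
$$h(y)\le d(y,p)/(4\lambda)\quad\text{for all }y\in B(p,1/m).$$
By \eqref{eq:flat}, the sets $S_m$ cover almost all of $\gamma$. By \eqref{eq:equi}, if $p\in S_m$, then $p$ is the only point of $B(p,1/m)$ equidistant from $\gamma_p^-$ and $\gamma_p^+$.

We check that $p\in S_m$ is two-sided. Let $\rho\le1/m$. By the last remark, the germs of $\gamma_p^-$ and $\gamma_p^+$ at $p$ lie in different components of $B(p,\rho)\setminus\{p\}$. Any component contains a point $y$ very near $p$. This point is joined to $\gamma$ by a continuum of diameter at most $d(y,p)/4$, and then along $\gamma$ to one of the germs, all within the punctured ball. So there are exactly two components.

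All but countably many $x\in S_m$ are limits of $S_m$ from both sides along $\gamma$. For such an $x$, take $p,q\in S_m$ on opposite sides of it. We may choose them so that the subarc $\sigma$ between them has arbitrarily small diameter $\varepsilon<1/(4m)$. The open set
$$W=\{y\in B(p,3\varepsilon):d(y,\sigma)<d(y,\gamma\setminus\sigma)\}$$
contains $x$. For $y\in\overline W$ we have $d(y,p)\le h(y)+\varepsilon\le d(y,p)/4+\varepsilon$, so $d(y,p)<2\varepsilon$. Hence each $y\in\partial W$ satisfies $d(y,\sigma)=d(y,\gamma\setminus\sigma)$. It is then equidistant from $\gamma_p^\pm$ or from $\gamma_q^\pm$, so $y\in\{p,q\}$. Thus $W$ is a link.
\end{proof}

\section{\textbf{Private balls}}\label{sec:private}

A ball is \emph{private} in a network if it meets the trace of only one edge. It remains private in every coarsening.

\begin{pro}\label{pro:private}
There is a constant $\rho_2$ such that, for every $t>0$, every $\rho_2t$-network $G$ has a coarsening which is a $5\Lambda t$-network with the following property. If $y$ is $t$-avoidable and $d(y,\{a,b\})>2\Lambda t$, then some private ball of radius $\rho_2t$ has its centre within distance $11\Lambda t$ of $y$.
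\end{pro}

\begin{proof}
Put $\delta=t/(4\Lambda)$ and $r=\rho_2t$, where $r/\delta\le\rho_0$ is a small constant. Coarsen $G$ to a sparse $\delta$-network $G_1$. Among the points $y$ in the statement choose a maximal $10\Lambda t$-separated set $S$. We modify $G_1$ near each $y\in S$.

\emph{Step 1: a connecting subgraph which avoids $y$.}
Let $P=G_1(B(y,\Lambda t))$. Its trace lies in $B(y,2\Lambda t)$, so all its vertices are even in $G_1$. It has at most $n$ vertices, where $n$ is a constant independent of $\rho_2$. Call a vertex of $P$ \emph{attaching} if it is an end of an edge of $G_1-P$. Such a vertex is at distance at least $\Lambda t$ from $y$.

Let $\Sigma\subset B(y,\Lambda t)\setminus B(y,4\delta)$ be a connected set containing the annulus $\{t\le d(\cdot,y)\le2t\}$. This annulus is non-empty because $d(y,a)>2t$. Consider the edges of $P$ whose traces miss $B(y,3\delta)$. They form a subgraph containing $G_1(\Sigma)$; let $T$ be its component containing $G_1(\Sigma)$.

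Every attaching vertex lies in $T$. To see this, follow a path in $P$ from it until the path first reaches $G_1(\Sigma)$. The steps have length at most $\delta<t$, and every vertex in the annulus belongs to $G_1(\Sigma)$. So all earlier vertices are more than $2t$ from $y$, and the traces along the path miss $B(y,3\delta)$.

\emph{Step 2: decomposing the rest.}
Let $H$ be the subgraph of $G$ obtained by expanding the edges of $P-T$ into trails. It contains every edge of $G$ whose trace meets $B(y,3\delta)$. Each component of $H$ contains a vertex of $T$, because $P$ is connected. An odd vertex of $H$ is odd in $P-T$ and even in $G_1$. Hence it is a vertex of $T$ or an attaching vertex, and so lies in $T$ in both cases.

If $r/\delta$ is small, the connected ball $B(y,\delta)$ contains points $y_1,\dots,y_{2n+1}$ more than $10r$ apart. The shadows $\Omega_i=G(B(y_i,r))$ are vertex-disjoint connected subgraphs of $H$. Choose a spanning tree of each, and extend these trees to a forest $F$ consisting of a spanning tree of each component of $H$.

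Let $F_0$ be the union of the paths in $F$ between odd vertices of $H$. Call a vertex a \emph{node} if it is odd in $H$ or has degree at least $3$ in $F_0$. The leaves of $F_0$ are odd in $H$, so there are at most $2n$ nodes. They cut $F_0$ into paths, which we call \emph{segments}. The join $J$ in $F$ of the odd vertices of $H$ is a union of segments, and $H-J$ has no odd vertex.

Some $\Omega=\Omega_i$ contains no node. Two subtrees of a tree have connected or empty intersection. Applying this to $F_0$ and the spanning tree of $\Omega$, we see that at most one segment has a vertex in $\Omega$. If such a segment exists and belongs to $J$, call it $\sigma$.

Now partition $H$ into trails. Start with the segments of $J$. If a component of $H-J$ has a vertex on $J$, insert its Euler tour into a segment of $J$ which it meets, using $\sigma$ whenever possible. Any other component of $H-J$ is a component of $H$. Make it one closed trail based at a vertex of $T$.

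All edges of $\Omega$ belong to one trail. Indeed, if $\sigma$ does not exist, then $\Omega$ lies in one component of $H-J$. If $\sigma$ exists, then every edge of $\Omega$ lies in $\sigma$ or is connected to $\sigma$ in $\Omega-J$.

\emph{Step 3: the new network.}
Let $P'$ consist of $T$ and the new trails, regarded as edges. It is connected, since each component of $J$ contains an odd vertex of $H$. It contains all attaching vertices and has the same trace as $P$. Replace $P$ by $P'$ for every $y\in S$, and call the resulting coarsening $G'$. By Step 2, each $y\in S$ has a private ball $B(y_i,r)$ with $d(y,y_i)<\delta$. The assertion about private balls follows from the maximality of $S$.

Suppose that the traces of two edges of $G'$ meet. They contain two edges of $G$ whose traces meet. The edges of $G_1$ containing these lie in a connected subgraph $C$ of $G_1$ of diameter at most $\delta$. At most one of the graphs $P$ shares an edge with $C$. If none does, then $C$ is a subgraph of $G'$ containing the given edges. Otherwise $(C-P)\cup P'$ contains them. This graph has diameter at most $5\Lambda t$, and it is connected because each component of $C-P$ contains an attaching vertex.
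\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:doubling}}}\label{sec:proof}

The implication $(iii)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(i)$ follows from the next lemma. A \emph{multiple point} is a point with more than one preimage.

\begin{lemma}\label{lem:nec}
Let $\psi$ be a continuous surjection of $[0,1]$ onto a metric space, running from $a$ to $b$. Then the congruence in {\rm (P)} holds if $Z$ consists of $a$, $b$ and the multiple points.
\end{lemma}

\begin{proof}
Let $U$ be as in (P). Then $\psi^{-1}(\partial U)$ is a subset of $(0,1)$ with $\#\partial U$ elements. On each complementary interval, $\psi$ stays in $U$ or outside $\overline U$. Let $x=\psi(\tau)\in\partial U$. Since $U$ is regular, both $U$ and the complement of $\overline U$ accumulate at $x$. Preimages of points tending to $x$ tend to $\tau$. So $\psi$ changes sides at $\tau$, and the congruence follows.
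\end{proof}

It remains to prove $(i)\Rightarrow(iii)$. Assume (P), and enlarge $Z$ so that $a,b\in Z$.

\subsection{The initial networks}
This is the only place where (P) is used.

\begin{lemma}\label{lem:initial}
Let $F$ be a finite set of two-sided points outside $Z$, and let $r>0$. There is an $r$-network such that, for every open set $W$ with $\partial W\subset F$, at most $\#\partial W$ edges have exactly one end in $W$.
\end{lemma}

\begin{proof}
Take $\rho\le r/12$ so small that the balls $B(p,\rho)$, $p\in F$, are disjoint, and each $B(p,\rho)\setminus\{p\}$ has two components, the \emph{sides} of $p$. Cover the rest of $X$ by finitely many balls of radius at most $\rho$ which miss $F$. Together with the sides, they form a finite cover $\mathcal U$ of $X\setminus F$ by connected open sets missing $F$.

Place a vertex $v_U$ in each $U\in\mathcal U$, and two more vertices at $a$ and $b$. Introduce the following edges:

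$(a)$ a loop at each $v_U$;

$(b)$ two edges between $v_U$ and $v_{U'}$ whenever $U\ne U'$ meet;

$(c)$ for each $p\in F$, one edge between the vertices of its two sides;

$(d)$ one edge from the vertex at $a$ to some $v_U$ with $a\in U$, and likewise for $b$.

\noindent The trace of an edge is the union of the sets $\overline U$ over its ends $v_U$. Distribute $\mu$ among the loops by a Borel partition subordinate to the sets $\overline U$. All other edges get measure zero.

Let $O$ be a component of $X\setminus F$. The boundary of the regular open set $\inter\overline O$ consists of those $p\in F$ with exactly one side in $O$. By (P), an even number of ends of edges of types $(c)$ and $(d)$ lie at the vertices $v_U$, $U\subset O$. So an even number of these vertices are odd. The vertices $v_U$, $U\subset O$, are connected by edges of type $(b)$, so adding copies of the edges of a join makes them all even. Doing this for each $O$ gives a network.

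If two traces meet at $z$, the two edges have ends $v_U,v_{U'}$ with $z\in\overline U\cap\overline{U'}$. If $z\notin F$, a member of $\mathcal U$ containing $z$ meets both $U$ and $U'$. If $z\in F$, each of $U,U'$ meets a side of $z$. Thus the edges lie in a connected subgraph involving at most six members of $\mathcal U$. Its diameter is at most $12\rho\le r$.

Finally, if $\partial W\subset F$, each $U\in\mathcal U$ lies in $W$ or outside $\overline W$. So an edge with exactly one end in $W$ must be of type $(c)$, with $p\in\partial W$.
\end{proof}

By Proposition \ref{pro:links} and the Lindel\"of property, there are countably many links $W_1,W_2,\dots$, containing neither $a$ nor $b$, such that almost every point outside $E$ lies in arbitrarily small ones. Put $F_n=\bigcup_{i\le n}\partial W_i$.

\subsection{The scales}
Put $A=5\Lambda/\rho_1$ and fix a constant integer $q\ge1$ with $2^{-q}A\le\rho_2$. We choose integers $1=k_1<k_2<\cdots$, with gaps $q$ or $q+1$, so that
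\begin{equation}\label{eq:scales}
\text{almost every $x\in E$ lies in $E_{k_j}$ for infinitely many $j$.}
\end{equation}
To do so, let $E^{(m)}$ be the set of points lying in $E_k$ for infinitely many $k\equiv m\pmod q$. Then $E=E^{(1)}\cup\dots\cup E^{(q)}$. Build the sequence from blocks separated by gaps $q+1$. The $m$-th block is a progression of difference $q$ with terms congruent to $m$. Make it so long that its sets $E_k$ cover $E^{(m)}$ up to measure $2^{-m}$. The Borel--Cantelli lemma gives \eqref{eq:scales}.

Write $t_j=2^{-k_j}$ and $R_j=At_j$, so that $R_{j+1}\le\rho_2t_j$ and $5\Lambda t_j=\rho_1R_j$.

\subsection{The curve}
Let $G^n$ be the $R_{n+1}$-network given by Lemma \ref{lem:initial} for $F_n$. For $j=n,n-1,\dots,1$ in turn, apply Proposition \ref{pro:private} with $t=t_j$ and then Proposition \ref{pro:mass} with $R=R_j$. This gives successive coarsenings $G^n_n,\dots,G^n_1$. Each $G^n_j$ is an $R_j$-network with the private balls of the first proposition and the mass bound of the second.

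Take an Euler trail of $G^n_1$ from $a$ to $b$, and expand it to an Euler trail $e_1,\dots,e_m$ of $G^n$. Every edge of every $G^n_j$ is a subtrail of it. Divide $[0,1]$ into consecutive closed intervals $I_1,\dots,I_m$, possibly degenerate, whose lengths are the masses of the $e_i$. Choose $i(\tau)$ with $\tau\in I_{i(\tau)}$, $i(0)=1$ and $i(1)=m$. Let $\psi_n(\tau)$ be the place of the initial vertex of $e_{i(\tau)}$.

We claim that for some constant $c_2$ and all $j\le n$,
\begin{equation}\label{eq:modulus}
d(\psi_n(\tau),\psi_n(\tau'))>4R_j\quad\Longrightarrow\quad|\tau-\tau'|\ge c_2\,\mu(B(\psi_n(\tau),R_j)).
\end{equation}
Consider the edges of $G^n_j$ strictly between those containing $e_{i(\tau)}$ and $e_{i(\tau')}$. They form a trail of diameter at least $2R_j$ and mass at most $|\tau-\tau'|$. Starting from the end next to $\tau$, take its shortest subtrail of diameter at least $2R_j$. The trace of this subtrail is within $4R_j$ of $\psi_n(\tau)$. Proposition \ref{pro:mass} and doubling now give \eqref{eq:modulus}.

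We have $\inf_x\mu(B(x,R_j))>0$ for each $j$. So \eqref{eq:modulus} and the Arzel\`a--Ascoli argument give a subsequence of $(\psi_n)$ converging uniformly to a continuous map $\psi$ from $a$ to $b$. From now on $n$ runs through this subsequence.

The measure $(\psi_n)_*\cL$ arises from $\mu$ by moving mass a distance at most $R_{n+1}$. Hence $\psi_*\cL=\mu$. In particular, $\psi$ is onto and is constant on no interval.

To prove \eqref{eq:local}, let $\Delta=d(\psi(\tau),\psi(\tau'))>0$ and take the least $j$ with $5R_j\le\Delta$. Since $\Delta\le1$ and the gaps are bounded, $\Delta/R_j$ is at most a constant. Apply \eqref{eq:modulus} for large $n$ and use doubling.

\subsection{Multiple points}
We show that the multiple points of $\psi$ form a null set.

\emph{Outside $E$.} For $n\ge i$, the Euler trail of $G^n$ begins and ends outside $W_i$, and at most two of its edges enter or leave $W_i$. So $\psi_n^{-1}(W_i)$ is an interval. Passing to the limit, if $\psi(\tau),\psi(\tau')\in W_i$ and $\tau<\tau'$, then $\psi([\tau,\tau'])\subset\overline{W_i}$. As $\psi$ is constant on no interval, a point lying in arbitrarily small $W_i$ is not multiple.

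\emph{Inside $E$.} The set of multiple points is the union over $m\ge1$ of the compact sets
$$D_m=\{\psi(\tau):\ \tau<\tau',\ \psi(\tau)=\psi(\tau'),\ \diam\psi([\tau,\tau'])\ge1/m\}.$$
Fix $m$, and let $x\notin\{a,b\}$ lie in $E_{k_j}$ for infinitely many $j$. Take such a $j$ with $R_j<1/m$ and $3\Lambda t_j<d(x,\{a,b\})$. For each $n\ge j$, the network $G^n_j$ has a private ball $B(z_n,\rho_2t_j)$ with $d(x,z_n)\le12\Lambda t_j$. Let $z$ be a cluster point of $(z_n)$.

The ball $B(z,\rho_2t_j)$ misses $D_m$. Indeed, suppose that it contains $\psi(\tau)=\psi(\tau')$. For infinitely many $n$, both $\psi_n(\tau)$ and $\psi_n(\tau')$ lie in the private ball. Then $e_{i(\tau)}$ and $e_{i(\tau')}$ belong to the same edge of $G^n_j$, so $\diam\psi_n([\tau,\tau'])\le R_j$. In the limit, $\diam\psi([\tau,\tau'])\le R_j<1/m$.

Since $j$ can be arbitrarily large, $x$ is not a density point of $D_m$. By \eqref{eq:scales} and the density theorem, $\mu(E\cap D_m)=0$. This completes the proof of Theorem \ref{thm:doubling}. \qed

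\section{\textbf{Proofs of Theorems \ref{thm:main} and \ref{thm:ss}}}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\psi$ be an optimal parametrization with H\"older constant $H$. For $r\le\diam K\le H$, every time lies in a closed interval of length $(r/H)^s$. The image of this interval is a continuum of diameter at most $r$ and measure $\cH^s(K)(r/H)^s$. This gives (M). If $\psi$ is injective on a Borel set $I'$ of full measure, then every multiple point lies in the null set $\psi([0,1]\setminus I')$. Lemma \ref{lem:nec} gives (P).

Conversely, assume (M) and (P). Let $d(x,y)$ be the least diameter of a continuum in $K$ containing $x$ and $y$. This metric dominates the original one and satisfies \eqref{eq:bt}.

The two metrics define the same topology, by the following classical argument. Given $0<r\le\diam K$, take a maximal disjoint family of continua of diameter at most $r$ and measure at least $cr^s$. It is finite. For each member, form the closure of the union of all continua of diameter at most $r$ which meet it. By (M), these finitely many continua of diameter at most $3r$ cover $K$. Those containing a given point $x$ form a neighbourhood of $x$ on which $d(x,\cdot)\le3r$.

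Thus $(K,d)$ is compact and satisfies (P). Let $\mu$ be the original measure $\cH^s$, normalized. By (M) and \eqref{eq:upper}, a $d$-ball of radius $r\le\diam K$ has $\mu$-measure comparable to $r^s$. So Theorem \ref{thm:doubling} applies and gives $\psi$ as in $(iii)$. By \eqref{eq:local}, $\psi$ is $1/s$-H\"older for $d$, hence for the original metric.

The set $D$ of multiple points is Borel and null, and $\psi$ maps $I'=\psi^{-1}(K\setminus D)$ bijectively onto $K\setminus D$. For a Borel set $F$, the set $\psi(F\cap I')$ is Borel and has preimage $F\cap I'$, while $\psi(F\setminus I')\subset D$. Hence $\mu(\psi(F))=\cL(F)$, and $\psi$ is optimal. \qed

\subsection{Proof of Theorem \ref{thm:ss}}
There is $L\ge1$ with the following property. For $x\in K$ and $0<r\le\diam K$, some composition $g$ of the generating maps satisfies $x\in g(K)\subset K\cap B(x,r)$ and
\begin{equation}\label{eq:copy}
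L^{-1}r|y-z|\le|g(y)-g(z)|\le Lr|y-z|\qquad(y,z\in K).
\end{equation}
This is clear for similitudes; for conformal maps see \cite[Section 6]{AKT}. Angelevska, K\"aenm\"aki and Troscheit \cite[Theorem 2.1]{AKT} proved that every compact subset of $\R^n$ admitting such maps $g$ satisfies \eqref{eq:upper} with $s=\dim_HK$. (The self-similar case is due to Farkas and Fraser \cite{FF}.) The continua $g(K)$ give (M).

It remains to check (P). If $K$ is an arc, Lemma \ref{lem:nec}, applied to a homeomorphism, gives (P) for its two ends. Suppose that $K$ is not an arc. We work with $d$ and $\mu$ from the preceding proof; their construction did not use (P).

A non-degenerate continuum other than an arc has three non-cut points $z_1,z_2,z_3$, and connected open subsets of a Peano continuum are arcwise connected \cite[Chapters VI and VIII]{Nadler}. So for each $i$ there is an arc $C_i\subset K\setminus\{z_i\}$ joining the other two points.

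We claim that every quasi-arc $\gamma$ of $(K,d)$ is null. Otherwise it has a density point $x$. Take $g$ as above and let $r\to0$. By \eqref{eq:flat}, $h=d(\cdot,\gamma)$ is $o(r)$ on $g(K)$. Let $w_i\in\gamma$ be nearest to $g(z_i)$, and relabel so that $w=w_2$ lies weakly between $w_1$ and $w_3$. The function $d(\cdot,\gamma_w^-)-d(\cdot,\gamma_w^+)$ is non-positive at one end of $g(C_2)$ and non-negative at the other. So it vanishes at some $y\in g(C_2)$. By \eqref{eq:equi},
$$|y-g(z_2)|\le d(y,w)+d(w,g(z_2))\le3\lambda h(y)+h(g(z_2))=o(r).$$
This contradicts \eqref{eq:copy}, since each $z_i$ has positive distance from $C_i$.

Join each pair of points of a countable dense set by a quasi-arc, and let $Z$ be the union of these arcs. It is null. Let $U$ be a regular open set with finite boundary, and let $x\in\partial U$. Choose points of the dense set very near $x$, one in $U$ and one outside $\overline U$. Their quasi-arc is small and meets $\partial U$, so it contains $x$. Thus $\partial U\subset Z$. The only sets to be tested in (P) are therefore $\emptyset$ and $K$, and (P) holds for all $a,b$. Theorem \ref{thm:main} finishes the proof. \qed

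\subsection{The role of upper regularity}
\begin{example}\label{ex}
Let $s=\log4/\log3$. We construct a compact set $K\subset\R^3$ with $0<\cH^s(K)<\infty$ which satisfies (M), and (P) with $a=b$, but has no optimal parametrization.

Let $\kappa:[0,1]\to\R^2$ be the standard Koch curve from $(0,0)$ to $(1,0)$, so that $|\kappa(u)-\kappa(u')|\asymp|u-u'|^{1/s}$. Extend it by $\kappa(u+1)=\kappa(u)+(1,0)$.

Take the rooted tree of depth $n$ whose root has two children and whose other non-leaf vertices have three. Glue it to its mirror image along the leaves. All degrees of the resulting graph are even. Draw it with straight, non-crossing edges in $[0,2n]\times[-1,1]$, with roots $(0,0)$ and $(2n,0)$, and with generation $i$ on the lines $u=i$ and $u=2n-i$. Let $K_n$ be its image under $(u,v)\mapsto(\kappa(u),v)$.

A subarc of an edge lying over a $u$-interval of length $\ell$ has diameter $\asymp\ell^{1/s}$ and measure $\asymp\ell$. For $1\le k\le n$, every point lies in a connected subgraph of diameter $O(k)$ with at least $2^k$ edges. Hence the sets $K_n$ satisfy (M) with a common constant.

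Place copies $L_n$ of $\varepsilon_nK_n$ end to end along the first axis. Choose the $\varepsilon_n$ so that the total measure is finite and $\diam L_{n+1}\le\frac12\diam L_n$. Let $K$ be the closure of the union.

Condition (M) holds for $K$. Indeed, suppose $\diam L_{m+1}<r\le\diam L_m$. Points of $L_1,\dots,L_m$ are dealt with inside their own copies. The part of $K$ beyond $L_m$ is connected and has diameter at most $2r$, and we add to it a suitable continuum in $L_m$ at the common root.

Each $L_n$ splits into two trails between its roots. Going out along one family of trails and returning along the other gives a closed curve onto $K$ with countably many multiple points. So (P) holds by Lemma \ref{lem:nec}.

Suppose that $\psi$ is an optimal parametrization, and take $n$ with $\psi(0)\notin L_n$. Let $\tau'$ be the first time at which $\psi$ reaches one of the glued leaves of $L_n$. Let $\tau$ be the last earlier time at which it is at a root of $L_n$. Then $\psi([\tau,\tau'])$ lies in one of the two trees. It is exactly the arc from the root to that leaf, since any side arc would be covered twice and has positive measure. Thus $\tau'-\tau\asymp n\varepsilon_n^s$, whereas $|\psi(\tau')-\psi(\tau)|\ge n\varepsilon_n$. For large $n$ this contradicts $1/s$-H\"older continuity.
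\end{example}

\end{document}
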